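\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\mb}{\mu_{bare}^2}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title{The Planar 2-Point Function of the Quartic\\
Matrix Field Theory from Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
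This article studies the nonlinear equation for the planar 2-point function
of the quartic matrix field theory (Grosse-Wulkenhaar model). Hock's thesis
\emph{Matrix Field Theory} solves it for spectral dimension $\D<6$ and for
finite matrices. We verify the solution in two short steps. Liouville's
theorem shows that a symmetric ansatz satisfies a linear equation. Comparing
this equation with its transpose at infinity turns it into the nonlinear one.

The argument is the same for continuous and for discrete measures. It needs no
angle function, no Lagrange-B\"urmann resummation and no Cauchy matrices.
The integral formulae and the rational formula of the thesis follow by the
residue theorem.
\end{abstract}

\section{Introduction}

\subsection{Quartic Matrix Field Theory}

A matrix field theory is a Hermitian matrix model whose covariance is fixed by
a positive external matrix $E$. The action
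$V\,\mathrm{Tr}(E\Phi^2+\frac{\lambda}{4}\Phi^4)$ defines the
Grosse-Wulkenhaar model, which comes from $\Phi^4$-theory on the Moyal space.
Its planar 2-point function obeys a closed nonlinear equation
\cite{GW09,GW14} and is the input for all other correlation functions.

Hock's thesis \cite{Hock} solves this equation, based on joint work with
Grosse and Wulkenhaar \cite{GHW}. Its Theorem~4.3 gives an integral formula
for spectral dimension $\D<6$, and its Theorem~4.4 gives a rational formula
for finite matrices. We take this solution to be the main theorem of the
thesis and reprove both forms.

\subsection{Earlier Proofs}

Panzer and Wulkenhaar \cite{PW} solved the case of a constant measure. The
general proof in \cite{Hock} extends their method. Two identities for the
finite Hilbert transform reduce the problem to an equation for an angle
function. This equation is verified by expanding contour integrals in
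$\lambda$, resumming them with the Lagrange-B\"urmann formula and continuing
back in $\lambda$. A further resummation gives the 2-point function, and
another one treats finite matrices. The revised version of \cite{GHW} is
organised differently, but it still rests on these resummations and on
boundary values for H\"older-continuous measures.

For finite matrices, Sch\"urmann and Wulkenhaar \cite{SW} gave an algebraic
proof. They postulate a consistency relation, solve the resulting linear
equation with inverse Cauchy matrices, and then confirm the relation by
matching residues at three families of poles. The recent paper \cite{HLW}
takes the solution from \cite{GHW,SW}.

In all these proofs the consistency relation is the expensive step. The
observation of this article is that it needs no separate computation: it
follows from the linear equation, the symmetry of the solution and one limit.
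The linear equation in turn needs only Liouville's theorem.

The function $R$, the deformed measure and the solution itself are due to
\cite{GHW}, and the integral along the imaginary axis goes back to \cite{PW}.
Our ansatz is a rewriting of their formula, and we claim only the proof. Its
first step is a scalar Wiener-Hopf argument, close to the continuation of the
exponential transform by Gustafsson and Putinar \cite{GP}. Expanding a
correlator at infinity in one variable is familiar from the 2-matrix model
\cite{CEO}, and was used for higher topologies of the present model in
\cite{HW}.

\subsection{Outline of the Article}

Sec.~\ref{sec:setup} states the two theorems and Sec.~\ref{sec:solution}
proves them. The solution of the nonlinear equation is complete after
Sec.~\ref{sec:nonlinear}; the two subsections after it only convert the result
into the formulae of \cite{Hock}.

The remaining parts are supplements which the proof does not use.
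Sec.~\ref{sec:cutoff} justifies the removal of the cut-off, and
App.~\ref{app:pert} identifies the solution with the perturbation series.
The thesis also has two main theorems on the cubic model, and
App.~\ref{app:cubic} gives a short proof of those.

\section{Schwinger-Dyson Equation and Deformed Measure}\label{sec:setup}

Let $\rho_0$ be the spectral measure, a finite positive measure on
$[0,\Lambda^2]$. Let $G$ be the renormalised planar 2-point function and $Z$
the field renormalisation. The Schwinger-Dyson equation for $U:=ZG$ is
\begin{equation}\label{SDE}
\Big(x+y+\mb+\lambda\int U(x,u)\,d\rho_0(u)\Big)U(x,y)
=1+\lambda\int\frac{U(u,y)-U(x,y)}{u-x}\,d\rho_0(u).
\end{equation}
We fix $\mu^2=2m>0$ and the renormalisation scheme
$D=2\lfloor\D/2\rfloor\in\{0,2,4\}$.

\begin{definition}
For $\lambda\in\mathbb{R}$ and a finite positive measure $\varrho$ with
compact support in $(0,\infty)$, let
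\begin{equation}\label{defR}
R(z):=z-m-\lambda\int\Big(\frac{m-z}{m+t}\Big)^{D/2}\frac{d\varrho(t)}{t+z}.
\end{equation}
We call $\varrho$ a \emph{deformed measure} of $\rho_0$ if, for all
continuous $f$,
\begin{equation}\label{deform}
\int f(u)\,d\rho_0(u)=\int f(R(t))\,R'(t)\,d\varrho(t).
\end{equation}
\end{definition}

For densities, \eqref{deform} reads $\varrho(t)=\rho_0(R(t))$. In the
notation of \cite{Hock} one has $R(z)=R_D(z-m)$ and
$\varrho(t)=\rho_\lambda(t-m)$. With $h_k:=\int(t+m)^{-k}d\varrho(t)$ we put
\[
\alpha:=1-\delta_{D,4}\lambda h_2,\qquad
\mb:=\alpha\mu^2-2(1-\delta_{D,0})\lambda h_1 ,
\]
which is the mass renormalisation of \cite{Hock}. Partial fractions bring all
three schemes into the form
\begin{equation}\label{Rform}
R(z)=\alpha z-\frac{\mb}{2}-\lambda\int\frac{d\varrho(t)}{t+z}.
\end{equation}
We write $\HH=\{\mathrm{Re}\,z>0\}$ and
$\HH_\eta=\{\mathrm{Re}\,z>-\eta\}$ for $\eta>0$, and
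\begin{equation}\label{defQ}
Q(z,s):=\frac{R(z)-R(s)}{\alpha(z-s)}
=1+\frac{\lambda}{\alpha}\int\frac{d\varrho(t)}{(t+z)(t+s)}.
\end{equation}

\begin{definition}
The coupling constant $\lambda$ is \emph{admissible} if $\alpha>0$ and $R$ is
holomorphic and injective on some $\HH_\eta$.
\end{definition}

\begin{remark}\label{rem:adm}
The range of couplings in \cite{Hock} is
\begin{equation}\label{small}
|\lambda|\Big(\int t^{-2}\,d\varrho(t)+\delta_{D,4}h_2\Big)<1 .
\end{equation}
It gives $|\lambda|\int t^{-2}d\varrho<\alpha$. Hence $|Q-1|<1$ on
$\HH_\eta\times\HH_\eta$ for small $\eta$, and $\lambda$ is admissible.

Every $\lambda>0$ with $\alpha>0$ is admissible as well (compare \cite{GHW}).
Take $\eta<\min\supp\varrho$. Since $\mathrm{Im}\,R(z)$ has the sign of
$\mathrm{Im}\,z$, two points $z,s\in\HH_\eta$ with the same image are both
real or lie on the same side of the real axis. In the first case
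$Q(z,s)\geq1$, and in the second $\mathrm{Im}\,Q(z,s)\neq0$. So $z=s$.
\end{remark}

\begin{theorem}[{\cite[Thm.~4.3]{Hock}}]\label{thm:integral}
Let $\varrho$ be a deformed measure of $\rho_0$ and let $\lambda$ be
admissible. Then \eqref{SDE} has a symmetric solution $U=ZG$, holomorphic on
$R(\HH)\times R(\HH)$, such that for $a,b\geq0$ in $R(\HH)$
\begin{gather}\label{Gab}
G(a,b)=\frac{\mu^{2\delta_{D,4}}}{\mu^2+a+b}
\exp\Big(\frac{1}{2\pi\I}\int_{-\I\infty}^{\I\infty}
\big(\omega_{a,b}-\delta_{D,4}\,\omega_{0,0}\big)\Big),\\
\omega_{a,b}:=\log(a-R(-s))\,d\log(b-R(s))-\log(a+m+s)\,d\log(b+m-s).\nonumber
\end{gather}
For $D=4$ the constant $Z$ is fixed by $G(0,0)=1$. For $D<4$ one has $Z=1$
and also
\begin{equation}\label{Gab2}
G(a,b)=\frac{(\mu^2+a+b)\,
\exp\Big(\dfrac{1}{2\pi\I}\displaystyle\int_{-\I\infty}^{\I\infty}
\log\frac{a-R(-s)}{a+m+s}\;d\log\frac{b-R(s)}{b+m-s}\Big)}
{(m+b+R^{-1}(a))\,(m+a+R^{-1}(b))}.
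\end{equation}
\end{theorem}

The set $R(\HH)$ contains $\supp\rho_0$. It contains $[0,\infty)$ as soon as
it contains $0$, which is assumed in \cite{Hock} and is automatic for $D>0$.
Unlike \cite{Hock}, we do not require $\rho_0$ to be H\"older-continuous.

For finite matrices, let $E$ have distinct eigenvalues $e_1,\dots,e_d>0$ of
multiplicities $r_1,\dots,r_d$. The equation is then \eqref{SDE} with $Z=1$,
$\mb=0$ and $\rho_0=\frac1V\sum_kr_k\delta_{e_k}$.

\begin{theorem}[{\cite[Thm.~4.4]{Hock}}]\label{thm:rational}
For small $\lambda\in\C\setminus\{0\}$ let
\[
R(z)=z-\frac{\lambda}{V}\sum_{k=1}^d\frac{\varrho_k}{\varepsilon_k+z},\qquad
R(\varepsilon_k)=e_k,\qquad \varrho_kR'(\varepsilon_k)=r_k ,
\]
where $(\varepsilon_k,\varrho_k)$ is the solution near $(e_k,r_k)$ given by
the implicit function theorem. Denote by $u,\hat u^1,\dots,\hat u^d$ the roots
of $R(\,\cdot\,)=R(u)$. Then \eqref{SDE} is solved by
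$G(R(z),R(w))=\G(z,w)$, $z,w\in\HH$, where
\begin{equation}\label{Gzw}
\G(z,w)=\frac{1}{R(w)-R(-z)}\Bigg(1-\frac{\lambda}{V}\sum_{k=1}^d
\frac{r_k}{(e_k-R(-w))(R(z)-e_k)}
\prod_{l=1}^d\frac{R(w)-R(-\hat\varepsilon_k^{\,l})}{R(w)-e_l}\Bigg).
\end{equation}
This rational function is symmetric. Its poles lie on $z+w=0$,
$z=\hat\varepsilon_k^{\,l}$ and $w=\hat\varepsilon_k^{\,l}$.
\end{theorem}

\section{Solution of the Planar 2-Point Function}\label{sec:solution}

Secs.~\ref{sec:ansatz}--\ref{sec:nonlinear} use only \eqref{deform},
\eqref{Rform}, $\alpha\neq0$ and the injectivity of $R$ on $\HH_\eta$. The
constants may be complex there, and $\varrho$ may be any complex measure with
compact support in $\HH$.

\subsection{The Ansatz}\label{sec:ansatz}

Take $\eta$ so small that $\mathrm{Re}\,t\geq2\eta$ on $\supp\varrho$. Take
$r>2\max_{\supp\varrho}|t|$ so large that $|Q(z,s)-1|<1$ for $z\in\HH_\eta$
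and $|s|>r$. The set
\[
B:=\HH_\eta\cup\{|s|>r\}\cup\{\infty\}
\]
is simply connected, since its complement is compact and convex. By
injectivity $Q$ has no zero on $\HH_\eta\times B$. So it has a holomorphic
logarithm $L(z,s)$ there with $L(z,\infty)=0$, and
\begin{equation}\label{dlog}
\frac{R'(s)}{R(s)-R(z)}=\frac{1}{s-z}+\partial_sL(z,s).
\end{equation}

Let $\Delta$ be the half disc $\{\mathrm{Re}\,s\geq0,\ |s|\leq2r\}$ and
$\gamma$ its boundary, oriented clockwise. Then
$\supp\varrho\subset\Delta\subset\HH_\eta$. Moreover $s\mapsto L(w,-s)$ is
holomorphic on and outside $\gamma$ and vanishes at $\infty$. For
$z,w\in\HH_\eta$ we define
\begin{equation}\label{ansatz}
S(z,w):=\frac{1}{2\pi\I}\oint_\gamma L(w,-s)\,\partial_sL(z,s)\,ds,\qquad
U(R(z),R(w)):=\G(z,w):=\frac{e^{S(z,w)}}{\alpha(z+w)}.
\end{equation}
The integrand is holomorphic and $O(s^{-3})$ for $|s|>r$, so $\gamma$ can be
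replaced by the upward imaginary axis. Substituting $s\to-s$ and integrating
by parts gives $S(z,w)=S(w,z)$. Hence $U$ is symmetric.

We need one auxiliary function, which is holomorphic on $R(\HH_\eta)$:
\[
Y(R(z)):=\alpha z+\frac{\mb}{2}-\lambda\int\partial_tL(z,t)\,d\varrho(t).
\]
By \eqref{dlog}, \eqref{deform} and \eqref{Rform},
\begin{equation}\label{Y}
Y(x)=-R(-z)-\lambda\int\frac{d\rho_0(u)}{u-x}
\qquad\text{for }x=R(z),\ z\notin\supp\varrho .
\end{equation}

\subsection{The Linear Equation}

\begin{proposition}\label{prop:linear}
For all $x,y\in R(\HH)$,
\begin{equation}\label{linear}
(y+Y(x))\,U(x,y)-\lambda\int\frac{U(u,y)-U(x,y)}{u-x}\,d\rho_0(u)=1 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $y=R(w)$ and decrease $\eta$ so that $\eta\leq\mathrm{Re}\,w$. Then the
left side $F(x)$ of \eqref{linear} is holomorphic on $R(\HH_\eta)$. The Cauchy
integral
\[
C(x):=\frac{1}{2\pi\I}\oint_\gamma L(w,-s)\,\frac{R'(s)\,ds}{R(s)-x}
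\]
is holomorphic on $\C\setminus R(\Delta)$ and vanishes at $\infty$.

Let $x=R(z)$ with $z\in\HH_\eta\setminus\Delta$. Inserting \eqref{dlog} and
applying Cauchy's formula outside $\gamma$ gives $C(x)=L(w,-z)+S(z,w)$, that
is, $e^{C(x)}=(R(w)-R(-z))\,\G(z,w)$. With \eqref{Y} we obtain
\begin{equation}\label{glue}
F(x)=e^{C(x)}-\lambda\int\frac{U(u,y)}{u-x}\,d\rho_0(u).
\end{equation}
The right side is holomorphic on $\C\setminus R(\Delta)$ and tends to $1$ at
$\infty$. The open sets $R(\HH_\eta)$ and $\C\setminus R(\Delta)$ cover $\C$,
and by injectivity they meet exactly in $R(\HH_\eta\setminus\Delta)$. So
\eqref{glue} extends $F$ to an entire function, and $F=1$ by Liouville's
theorem.
\end{proof}

\subsection{The Nonlinear Equation}\label{sec:nonlinear}

\begin{proposition}\label{prop:nonlinear}
For $x\in R(\HH)$ one has
\begin{equation}\label{consistency}
Y(x)=x+\mb+\lambda\int U(x,u)\,d\rho_0(u).
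\end{equation}
Consequently $U$ solves \eqref{SDE}.
\end{proposition}

\begin{proof}
Subtract from \eqref{linear} the same equation with $x$ and $y$ exchanged,
use the symmetry of $U$, and multiply by $y$:
\begin{align*}
\big(Y(x)-x-Y(y)+y\big)\,yU(x,y)
&=\lambda\int\frac{yU(u,y)-yU(x,y)}{u-x}\,d\rho_0(u)\\
&\quad+\lambda\int\frac{y}{y-u}\big(U(x,u)-U(x,y)\big)\,d\rho_0(u).
\end{align*}
Let $y=R(w)$ with $w\to+\infty$. By \eqref{Y} and \eqref{Rform},
$Y(y)-y\to\mb$. By \eqref{defQ}, $L(w,\cdot)\to0$ uniformly on $B$, so
$yU(x,y)\to1$ locally uniformly in $x$. The difference quotients in the first
integral therefore tend to $0$, and the second integral tends to
$\int U(x,u)\,d\rho_0(u)$. This is \eqref{consistency}. Inserting it into
\eqref{linear} gives \eqref{SDE}.
\end{proof}

Equation \eqref{consistency}, with \eqref{Y}, is the consistency relation of
\cite{GHW,SW}.

\subsection{Integral Representations}

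The data are now real and $\lambda$ is admissible. If $R(s)$ is real for some
$s\in\HH_\eta$, then $R(s)=R(\bar s)$, so $s$ is real. Thus for real
$a\in R(\HH)$ the curve $a-R(\I\mathbb{R})$ meets the real axis only at
$a-R(0)>0$, and all logarithms below are principal. The free function
$R_\circ(s):=s-m$ has $\alpha=1$ and $L=0$.

\begin{lemma}\label{lem:bilinear}
Let $R_1,R_2\in\{R,R_\circ\}$, with associated $\alpha_i$ and $L_i$. For
$z,w>0$ and $T\to\infty$,
\[
\frac{1}{2\pi\I}\int_{-\I T}^{\I T}
\log\big(R_1(z)-R_1(-s)\big)\,d\log\big(R_2(w)-R_2(s)\big)
=\frac12\log\frac{T}{\alpha_1}-\log(z+w)+S_{12}+o(1),
\]
where $S_{12}=S(z,w)$ if $R_1=R_2=R$, and $S_{12}=0$ otherwise.
\end{lemma}

\begin{proof}
The integrand is
\[
\big[\log(\alpha_1(z+s))+L_1(z,-s)\big]
\Big[\frac{1}{s-w}+\partial_sL_2(w,s)\Big]ds .
\]
The product $L_1\,\partial_sL_2$ contributes $S_{12}+o(1)$. The product
$L_1(z,-s)/(s-w)$ is holomorphic and $O(s^{-2})$ in the left half plane, so it
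contributes $o(1)$. For the terms with $\log(\alpha_1(z+s))$ we move the path
to the right semicircle $|s|=T$. The pole at $s=w$ gives
$-\log(\alpha_1(z+w))$, and the semicircle gives
$\frac12\log(\alpha_1T)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Take $U$ from \eqref{ansatz}; it solves \eqref{SDE} by
Proposition~\ref{prop:nonlinear}. Write $a=R(z)=R_\circ(a+m)$ and
$b=R(w)=R_\circ(b+m)$. The lemma for $(R,R)$ and $(R_\circ,R_\circ)$ gives
\[
\lim_{T\to\infty}\exp\Big(\frac{1}{2\pi\I}\int_{-\I T}^{\I T}\omega_{a,b}\Big)
=\sqrt{\alpha}\,(\mu^2+a+b)\,U(a,b).
\]
For $D<4$ we have $\alpha=1$, and this is \eqref{Gab} with $Z=1$. For $D=4$ we
divide by the same identity at $a=b=0$ and obtain \eqref{Gab} with $Z=U(0,0)$.

The exponent in \eqref{Gab2} is the alternating sum of all four cases of the
lemma. It equals
\[
S(z,w)+\log\frac{(z+b+m)(a+m+w)}{(z+w)(\mu^2+a+b)},
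\]
so the right side of \eqref{Gab2} is $e^{S(z,w)}/(z+w)=U(a,b)$. All integrands
are $O(|s|^{-2}\log|s|)$, so the integrals converge absolutely.
\end{proof}

\subsection{Solution for Finite Matrices}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Put $\varrho=\frac1V\sum_k\varrho_k\delta_{\varepsilon_k}$. Then
\eqref{deform} and \eqref{Rform} hold with $\alpha=1$ and $\mb=0$. For small
$\lambda$, \eqref{defQ} gives $|Q-1|<1$ on $\HH_\eta\times\HH_\eta$, so $R$ is
injective there. Hence the symmetric function $\G$ of \eqref{ansatz} solves
the equation, and it remains to evaluate it.

Factorising $R(s)-R(w)$ gives
\begin{equation}\label{Qprod}
Q(w,s)=Q(s,w)=\prod_{k=1}^d\frac{s-\hat w^k}{s+\varepsilon_k}.
\end{equation}
Since $Q(w,\cdot)$ has no zero in $B$, the points $-\hat w^k$ lie inside
$\gamma$, as do the $\varepsilon_k$. We integrate \eqref{ansatz} by parts and
take the residues at these points:
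\begin{equation}\label{Gprod}
(z+w)\,\G(z,w)=\prod_{k=1}^d\frac{Q(z,-\hat w^k)}{Q(z,\varepsilon_k)}.
\end{equation}
Let $P(z)=\prod_{k,l}(z-\hat\varepsilon_k^{\,l})$. By \eqref{Qprod} and
\eqref{Gprod}, $(z+w)P(z)P(w)\G(z,w)$ is a polynomial of degree at most $d^2$
in $z$. By symmetry it is one in $w$ too, so it is a polynomial in both
variables. This proves that $\G$ is rational with the stated poles.

Multiplying \eqref{Gprod} by $Q(w,-z)$ gives the first equality in
\[
(R(w)-R(-z))\,\G(z,w)=\prod_{l=1}^d\frac{R(z)-R(-\hat w^l)}{R(z)-e_l}
=1+\frac{\lambda}{V}\sum_{k=1}^d\frac{r_k\,\G(\varepsilon_k,w)}{e_k-R(z)} ,
\]
and the second is \eqref{linear} with \eqref{Y}. The first equality expresses
$\G(\varepsilon_k,w)=\G(w,\varepsilon_k)$ as a product. Inserting this product
into the sum yields \eqref{Gzw}.
\end{proof}

The product \eqref{Gprod} is a meromorphic resultant in the sense of
\cite{GT}.

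\section{Removal of the Cut-Off}\label{sec:cutoff}

The proof in \cite{Hock} works at finite $\Lambda$, and the limit is then
taken inside the formulae. We justify this step. Formula \eqref{defR} still
converges for a measure $\varrho$ of unbounded support and spectral dimension
below $D+2$. This means that $\int t^{-p}d\varrho<\infty$ for some
$p<\frac D2+1$.

\begin{proposition}\label{prop:cutoff}
Fix $\lambda,\mu,D$. Let $\varrho_n$ be compactly supported deformed measures
on a common interval $[t_0,\infty)$, $t_0>0$, for which $\lambda$ is
admissible. Assume that $\varrho_n\to\varrho$ vaguely and that
$\sup_n\int t^{-p}d\varrho_n<\infty$ for some $p<\frac D2+1$. Assume that the
function $R$ built from $\varrho$ is injective on some $\HH_\eta$, with
$R(\tau)\to+\infty$ for $\tau\to+\infty$.

Then $G_n(a,b)$ converges for all $a,b\geq0$ in $R(\HH)$. The limit is given
by \eqref{Gab}, and for $D<4$ also by \eqref{Gab2}.
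\end{proposition}

\begin{proof}
The moment bound gives $R_n\to R$ locally uniformly on
$\C\setminus(-\infty,-t_0]$. So $R_n^{-1}(a)\to R^{-1}(a)$, and the integrands
converge uniformly on each segment $[-\I T,\I T]$. We only have to bound the
tails uniformly in $n$.

For $D<4$ we may assume $1<p<2$. On the imaginary axis,
\[
|R_n'(s)-1|\leq|\lambda|\int\frac{d\varrho_n(t)}{t^2+|s|^2}=O(|s|^{p-2}),
\qquad\text{hence}\qquad R_n(s)=s+O(|s|^{p-1}).
\]
Both integrands are therefore $O(|s|^{p-3}\log|s|)$, uniformly in $n$.

For $D=4$ put $f(z)=R_n(z)-R_n(0)$. By \eqref{Rform},
\[
f(z)=z\Big(c+\int\frac{z^k\,d\nu(t)}{t+z}\Big),\qquad
(k,c,d\nu)=\begin{cases}
(0,\ \alpha_n,\ \lambda t^{-1}d\varrho_n)&\text{if }\lambda\geq0,\\
(1,\ R_n'(0),\ |\lambda|t^{-2}d\varrho_n)&\text{if }\lambda<0,
\end{cases}
\]
and $c>0$ by admissibility. For $z=\I\tau$, $\tau>0$, all terms in the bracket
lie in one quadrant, and $(t+\tau)/\sqrt2\leq|t+\I\tau|\leq t+\tau$. It follows
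that
\[
|f(\I\tau)|\geq f(\tau)/\sqrt2,\qquad |f'(\I\tau)|\leq2f'(\tau).
\]
The part of $\omega_{a,b}-\omega_{0,0}$ which depends on $n$ is
\[
\log\Big(1-\frac{a}{R_n(-s)}\Big)\,d\log(b-R_n(s))
+\log(-R_n(-s))\,d\log\Big(1-\frac{b}{R_n(s)}\Big).
\]
For $|s|=\tau$ and large $f(\tau)$, this is bounded by a constant times
$f(\tau)^{-2}\log f(\tau)\,f'(\tau)\,d\tau$. The tail $|s|>T$ is thus
$O(\log f(T)/f(T))$, uniformly in $n$. For $n\to\infty$ we have
$f(T)\to R(T)-R(0)$, which is arbitrarily large for large $T$. By Fatou's
lemma the same tail bound holds for $R$.
\end{proof}

\begin{example}
On the 4-dimensional Moyal space with $0<\lambda<\frac1\pi$, the deformed
measure is known from \cite{GHW20}, and $R(\tau)$ grows like
$\tau^{1-\arcsin(\lambda\pi)/\pi}$. Since $R(\tau)/\tau\to1-\lambda h_2$, we
have $\lambda h_2=1$. The restrictions $\varrho_n$ of $\varrho$ to $[m,n]$
eventually violate \eqref{small}. However, they have $\alpha_n>0$, so
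$\lambda$ is admissible by Remark~\ref{rem:adm}. The limit $R$ is injective by
Hurwitz's theorem, and Proposition~\ref{prop:cutoff} applies.
\end{example}

\section{Conclusion and Outlook}

The nonlinear equation follows from the linear equation \eqref{linear} and
the symmetry of the ansatz. The only analytic input is the injectivity of $R$
on a half plane. Neither the regularity of the measure nor the renormalisation
scheme enters this part of the proof.

As in \cite{Hock}, the deformed measure is defined implicitly, and its
existence is a hypothesis of Theorem~\ref{thm:integral}. App.~\ref{app:pert}
verifies it for small coupling at finite cut-off. The remark after Theorem~4.3
of \cite{Hock} also discusses limits in which $R$ is bounded above on
$\mathbb{R}_+$. There \eqref{deform} cannot hold for a measure $\rho_0$ of
unbounded support, and we make no claim about that case. It would be useful to
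characterise the pairs $(\rho_0,\lambda)$ for which the deformed measure exists
without cut-off.

\appendix
\section{Perturbative Expansion}\label{app:pert}

\begin{proposition}
Let $\rho_0$ be a finite positive measure on $[0,\Lambda^2]$. For small real
$\lambda$ there is a deformed measure for which $\lambda$ is admissible. The
solution \eqref{ansatz} is analytic in $\lambda$, and its Taylor series is the
only formal power series solution of \eqref{SDE} with coefficients holomorphic
near $[0,\Lambda^2]^2$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the complex $\frac m4$-neighbourhood of $[0,\Lambda^2]$. In
the Banach space of bounded holomorphic functions on $\Omega$, consider
\[
\phi(x)=x+m+\lambda\int\Big(\frac{m-\phi(x)}{m+\phi(u)}\Big)^{D/2}
\frac{\phi'(u)\,d\rho_0(u)}{\phi(u)+\phi(x)} .
\]
On the ball $\|\phi-x-m\|<\frac m4$ we have $\mathrm{Re}\,\phi>\frac m2$, and
Cauchy's estimate controls $\phi'$ on $[0,\Lambda^2]$. So the right side is
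holomorphic in $(\lambda,\phi)$. The implicit function theorem gives a unique
solution $\phi$ for $\lambda$ near $0$, holomorphic in $\lambda$. For small
real $\lambda$ it is real on $[0,\Lambda^2]$, with $\phi'>0$.

Let $\varrho$ be the image of $\phi'\rho_0$ under $\phi$. The equation then
says $R(\phi(x))=x$. Hence $R'(\phi)\phi'=1$, which gives \eqref{deform}, and
\eqref{small} holds for small $\lambda$. The constants $\eta$ and $r$ can be
chosen independently of $\lambda$, so $\mb$ and $U(x,y)=\G(\phi(x),\phi(y))$
are holomorphic in $\lambda$. Finally $\mb=\mu^2+O(\lambda)$, so \eqref{SDE}
expresses each Taylor coefficient of $U$ through the lower ones.
\end{proof}

\section{Cubic Interaction}\label{app:cubic}

Theorems~3.1 and 3.2 of \cite{Hock} solve the renormalised Kontsevich model.
Their proofs there use five commutator lemmata and identities for Bell
polynomials. Both follow more quickly from two known ideas: the loop insertion
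operator is a derivation \cite{ACKM}, and loop equations assert the absence of
a pole \cite{BEO}. The notation of this appendix is independent of the
previous sections.

Let $\tilde\varrho$ be the measure of the cubic model, supported in
$(0,\infty)$ away from $0$. Put
\[
\hat Kf(z)=\frac{zf(z)}{\sqrt Z}
+\frac12\int\frac{zf(z)-tf(t)}{t(z^2-t^2)}\,d\tilde\varrho(t),\qquad
\kappa_k=\frac{\delta_{k,0}}{\sqrt Z}
-\frac12\int\frac{d\tilde\varrho(t)}{t^{2k+3}},\qquad
y(z)=\sum_{k\geq0}\kappa_kz^{2k+1},
\]
with $\kappa_0\neq0$. The $\kappa_k$ are the times $\varrho_k$ of \cite{Hock},
and the spectral dimension $\D<8$ enters only through their values. The initial
datum is $\G_0(z,\zeta)=\frac{4\lambda^2}{z\zeta(z+\zeta)^2}$. For
$2g+|J|\geq2$ the Schwinger-Dyson equations are
\begin{multline}\label{cubicSDE}
\hat K\G_g(z,J)+\lambda\G_{g-1}(z,z,J)
+\lambda\sideset{}{'}\sum_{\substack{h+h'=g\\ I\uplus I'=J}}
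\G_h(z,I)\G_{h'}(z,I')\\
+(2\lambda)^3\sum_{\zeta\in J}\frac1\zeta\partial_\zeta
\frac{\G_g(z,J\setminus\zeta)-\G_g(\zeta,J\setminus\zeta)}{z^2-\zeta^2}=0 .
\end{multline}
Here $\G_{-1}=0$, and the prime excludes the factor with
$(h,I)=(0,\emptyset)$ or $(h',I')=(0,\emptyset)$. The boundary creation
operator is the derivation
\[
T_u=(2\lambda)^3\bigg[\sum_{l\geq0}(2l+3)
\Big(\frac{1}{u^{2l+5}}-\frac{\kappa_{l+1}}{\kappa_0u^3}\Big)
\partial_{\kappa_l}
+\frac{1}{\kappa_0u^3}\sum_\zeta\frac1\zeta\partial_\zeta\bigg],
\]
where $\zeta$ runs over all variables already present. For
$J=\{z_2,\dots,z_b\}$ we write $T_J=T_{z_b}\cdots T_{z_2}$.

\begin{theorem}[{\cite[Thms.~3.1 and 3.2]{Hock}}]
The equations \eqref{cubicSDE} are solved by
$\G_0(z,\zeta,J)=T_J\G_0(z,\zeta)$ and, for $g\geq1$, by
$\G_g(z,J)=T_J\G_g(z)$ with
\[
\G_g(z)=\frac\lambda z\Res_{s=0}\frac{s^2f_g(s)\,ds}{y(s)(s^2-z^2)},\qquad
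f_g(s):=\G_{g-1}(s,s)+\sum_{h=1}^{g-1}\G_h(s)\G_{g-h}(s).
\]
\end{theorem}

\begin{proof}
Let $[\,\cdot\,]_-$ denote the principal part at $z=0$. Call a series
\emph{regular} if it is a power series in $z^2$, and let
$\mathcal P=z^{-3}\C[z^{-2}]$. In both cases the coefficients may depend on
the $\kappa_k$ and on the other variables. The operator $T_u$ preserves both
classes. The identity
\[
\frac{z^{-2n-2}-t^{-2n-2}}{z^2-t^2}=-\sum_{k=0}^nz^{2k-2n-2}t^{-2k-2}
\]
shows that $\hat Kf=[yf]_-$ for $f\in\mathcal P$. Since
$T_u\G_0(z,\zeta)=-32\lambda^5/(\kappa_0z^3\zeta^3u^3)$, all $\G_0(z,J)$ with
$|J|\geq2$ lie in $\mathcal P$.

Let $J=\emptyset$. By induction on $g$, $f_g$ is a polynomial in $z^{-2}$
without constant term, and the residue formula reads
$\G_g=-\frac\lambda z[zf_g/y]_-\in\mathcal P$. So $y\G_g+\lambda f_g$ is
regular, which is \eqref{cubicSDE} for $J=\emptyset$. With $W_0=y/(2\lambda)$
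and $W_h=\G_h(z)$ for $h\geq1$, we have shown that
\[
E_g:=\lambda\G_{g-1}(z,z)+\lambda\sum_{h=0}^gW_hW_{g-h}
\]
is regular for $g\geq1$. For $g=0$ this is clear. Hence every $T_JE_g$ is
regular.

Now let $J\neq\emptyset$. In $T_uy$ the terms containing $\kappa$'s cancel,
and
\[
T_uW_0=4\lambda^2\sum_{k\geq0}\frac{(2k+1)z^{2k-1}}{u^{2k+3}}
=\G_0(z,u)+c_u,\qquad c_u:=\frac{8\lambda^2}{(z^2-u^2)^2},\qquad T_vc_u=0 .
\]
We expand $T_JE_g$ by the Leibniz rule. The terms
$2\lambda c_\zeta\G_g(z,J\setminus\zeta)$ are exactly the contributions of
$\G_g(z,J\setminus\zeta)$ to the last sum in \eqref{cubicSDE}. So the left
side $X$ of \eqref{cubicSDE} differs from $T_JE_g$ only by
\begin{itemize}\itemsep0pt
\item the non-principal part of $y\,\G_g(z,J)$,
\item the terms containing $\G_g(\zeta,J\setminus\zeta)$,
\item a multiple of $c_{z_2}c_{z_3}$, if $g=0$ and $|J|=2$.
\end{itemize}
All of these are regular, so $X$ is even in $z$ and has no pole at $0$. It is
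rational in $z$, vanishes at $\infty$, and can have further poles only at
$z=\pm\zeta$, $\zeta\in J$. For generic $J$, no term of \eqref{cubicSDE} has a
pole at $z=\zeta$. By evenness $X$ has none at $z=-\zeta$ either. Thus $X=0$.
\end{proof}

\end{document}
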